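\documentclass[12pt]{article}
\usepackage{amsmath,slashed}

\def\stau{{\widetilde\tau}}
\def\smu{{\widetilde\mu}}
\def\se{{\widetilde e}}
\def\GeV{\,{\rm GeV}}

\begin{document}

\title{\bf Probing lepton flavour violation\\
with delayed decays of stopped selectrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
When the gravitino is the lightest superparticle, charged sleptons may live
long enough to be stopped, and the decays of $N$ stopped staus test slepton
mixing angles down to $(2.3/N)^{1/2}$. We show that a far stronger test exists
if the selectron lies less than a tau mass above the stau. The selectron is
then stopped as well, and flavour violation turns it into a stau with the
delayed emission of two leptons of fixed total energy. We compute this signal,
bound its irreducible background, and show that a simple count of such events
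is nearly optimal. For 1~TeV sleptons split by 1~GeV and a stau lifetime of
100 hours, right-handed mixing angles of $6\times10^{-9}$ ($1\times10^{-9}$)
could be probed at 90\% confidence level with $10^3$ ($3\times10^4$)
selectrons. The stau decays in the same samples reach $3\times10^{-2}$
($9\times10^{-3}$).
\end{abstract}

\section{Introduction}

Supersymmetric models with conserved R-parity in which the gravitino is the
lightest superparticle (LSP) often have a stau as the next-to-lightest one
(NLSP). Its only decay is gravitational, and its lifetime can be as long as
years. Such a particle can be brought to rest in a block of matter next to a
collider detector and watched until it decays \cite{HKNN,FS,BHRY}.

Hamaguchi and Ibarra \cite{HI} proposed to search these decays for lepton
flavour violation (LFV). If the stau has a selectron admixture $\theta$, a
fraction $\theta^2$ of the decays yields a monochromatic electron in place of a
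tau. Seeing none in $N$ decays gives $\theta^2<2.3/N$ at 90\% confidence level
(CL), that is, $\theta\lesssim3\times10^{-2}$ ($9\times10^{-3}$) for
$N=3\times10^3$ ($3\times10^4$). Later work on the gravitino LSP scenario has
considered other slepton spectra \cite{NPS,FLNS}, and also the leptons emitted
promptly at a linear collider, where a mass insertion $\delta_{RR}\sim0.02$ is
within reach \cite{IR}. These searches too count events whose probability is of
order $\theta^2$.

A way around this limitation is known for a neutralino LSP. If the stau lies
less than $m_\tau$ above the neutralino, its flavour conserving decays need a
virtual tau and are very slow \cite{JSSY}. Kaneko {\it et al.} \cite{Kaneko}
pointed out that the stau lifetime is then controlled by tiny mixings, and
projected a reach $\delta_{RR}\sim10^{-7}$ from decays in flight at the
LHC.\footnote{For splittings of tens of MeV that lifetime depends on still
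smaller mixings \cite{Kaneko2}, but it is then far too long to be measured in
flight.} With a gravitino LSP this mechanism is not available to the stau, for
which the tau channel is open.

In this paper we apply the same threshold idea to the selectron. When
$m_\se-m_\stau<m_\tau$, its flavour violating decay $\se\to\stau\,e\,e$ is of
electroweak strength, while every competing decay is suppressed by the Planck
mass, by the electron Yukawa coupling or by a virtual tau. The decay itself is
known, and general formulae for its width are given in \cite{FGSSY}. Hamaguchi
and Ibarra found that it keeps selectrons from contaminating the stau sample
unless $\theta^2\lesssim10^{-14}$. They also suggested that it might serve as a
signal, but left its backgrounds and sensitivity open. Ref.~\cite{IR} analyses
it only for large splittings, where it is prompt.

We show that the decay can be observed {\em after the selectron has stopped},
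as a line in the summed energy of the two leptons. We bound the irreducible
background under this line in closed form and derive the resulting sensitivity.
With the sample sizes and detector assumptions of \cite{HI}, the reach in the
angle improves by six to seven orders of magnitude at our benchmark point, and
extends to the smuon--stau mixing. It corresponds to
$\delta_{RR}\simeq2\times10^{-12}$. The gain requires the small splitting. We
prove that this is unavoidable, in the sense that the bound of \cite{HI} is
essentially optimal for the decays of a sample containing only staus.

Section 2 describes the spectrum and gives the decay rates of the selectron.
Section 3 treats the signal, the backgrounds and the sensitivity, and Section 4
contains our conclusions. The decays through a virtual tau are calculated in
Appendix A, and the optimality statements are proved in Appendix B.

\section{Slepton spectrum and selectron decays}

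We work in the basis of charged lepton mass eigenstates and use the mixing
matrix $U$ of \cite{HI}. The lightest slepton is
\begin{equation}
\widetilde l_1=\sum_{i=e,\mu,\tau}
\left(L_i\,\widetilde l_{L_i}+R_i\,\widetilde l_{R_i}\right),
\qquad L_i\equiv U_{1,i},\quad R_i\equiv U_{1,i+3}.
\end{equation}
We take $R_\tau\simeq1$ and call this state $\stau$. The next two states, $\se$
and $\smu$, are the right-handed selectron and smuon up to small admixtures.
The lightest neutralino is a bino of mass $M$, heavier than all three. We write
\begin{equation}
m\equiv m_\stau,\qquad \Delta\equiv m_\se-m_\stau,\qquad r\equiv M^2/m^2>1,
\end{equation}
and assume
\begin{equation}
m_e\ll\Delta<m_\tau,\qquad |m_\se-m_\smu|<m_\mu .
\label{region}
\end{equation}
This is the slepton co-NLSP spectrum \cite{Martin}, which arises from universal
soft masses at small $\tan\beta$. It includes the $\tan\beta=3$ example of
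\cite{HI} for $A_0\gtrsim-650\GeV$. For universal masses at a scale $\Lambda$,
the leading logarithm gives
\begin{equation}
\Delta\simeq\frac{y_\tau^2}{8\pi^2}\,
\frac{m^2_{\widetilde l_L}+m^2_{\widetilde l_R}+m^2_{H_d}+A_\tau^2}{m}\,
\ln\frac{\Lambda}{m},
\end{equation}
and $|m_\se-m_\smu|$ is smaller by $m_\mu^2/m_\tau^2$. For instance,
$\Delta\simeq1\GeV$ for $\tan\beta=3$, $m=1$~TeV,
$m_{\widetilde l_L}=m_{H_d}=1.5$~TeV, $A_\tau=0$ and $\Lambda=10^9\GeV$.

Let us first compute the flavour violating decays. The bino couples through
\begin{equation}
{\cal L}=-\sqrt2\,g'\sum_i\left(
\widetilde l_{R_i}^{\,*}\,\overline{\widetilde B}P_R\,l_i
-\tfrac12\,\widetilde l_{L_i}^{\,*}\,\overline{\widetilde B}P_L\,l_i\right)
+{\rm h.c.}
\end{equation}
It mediates a charge preserving decay
$\se^-(p)\to\stau^-e^-(k_1)\,l_i^+(k_2)$ and a charge flipping one,
$\se^-(p)\to\stau^+e^-(k_1)\,l_i^-(k_2)$ \cite{AKM,FGSSY}. Since $\Delta$ is
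small, the bino momentum can be set equal to $p$. The relative error is of
order $2m\Delta/(M^2-m^2)$, which will be 1\% below. Up to overall phases, the
two amplitudes are
\begin{align}
{\cal M}_P&=C\,\bar u(k_1)\left[R_i\,\slashed p\,P_R
-\tfrac12L_i\,M P_L\right]v(k_2),\nonumber\\
{\cal M}_F&=C\,\bar u(k_1)\left[R_i^*\,MP_L
-\tfrac12L_i^*\,\slashed p\,P_R\right]v(k_2),
\qquad C\equiv\frac{2g'^2}{M^2-m^2}.
\label{amps}
\end{align}
We neglect $Z$ and Higgs exchange, which require left-right mixing and do not
contribute to ${\cal M}_F$ \cite{FGSSY}.

The stau absorbs momentum but almost no energy, so for any set of light
particles in the final state
\begin{equation}
\Gamma=\frac1{4m^2}\int\prod_j\frac{d^3k_j}{(2\pi)^32E_j}\;
2\pi\,\delta\Big(\Delta-\sum_jE_j\Big)\sum_{\rm spins}|{\cal M}|^2 .
\label{ps}
\end{equation}
For distinguishable leptons, the spin sum of
$|{\cal M}_P|^2+|{\cal M}_F|^2$ averaged over directions is
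\begin{equation}
2C^2m^2E_1\left[(1+r)\left(|R_i|^2+\tfrac14|L_i|^2\right)E_2
+2\sqrt r\,m_{l_i}\,{\rm Re}(R_iL_i^*)\right].
\label{msq}
\end{equation}
Using $\int_0^\Delta E^2(\Delta-E)^2dE=\Delta^5/30$, a term $2C^2m^2E_1E_2$
with massless leptons contributes to the width
\begin{equation}
\Gamma_0\equiv\frac{C^2\Delta^5}{480\pi^3}
=\frac{g'^4\Delta^5}{120\pi^3(M^2-m^2)^2}.
\label{G0}
\end{equation}

For $i=e$, the amplitude ${\cal M}_F$ must be antisymmetrized. Its $R_e$ term
is already antisymmetric and is doubled, so with the symmetry factor $1/2$ its
rate doubles. Its $L_e$ term produces electrons of opposite helicity, and its
rate is unchanged. Summing over the stau charges we obtain
\begin{align}
\Gamma_{ee}&=\Gamma_0\left[(1+2r)|R_e|^2+\tfrac14(1+r)|L_e|^2\right],
\label{Gee}\\
\Gamma_{e\mu}&=\Gamma_0\left[(1+r)F(y)
\left(|R_\mu|^2+\tfrac14|L_\mu|^2\right)
+2\sqrt r\,G(y)\,{\rm Re}(R_\mu L_\mu^*)\right].
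\label{Gemu}
\end{align}
Here $y=m_\mu/\Delta$, the second channel needs $y<1$, and
\begin{align}
F(y)&=30\int_y^1dx\,x\sqrt{x^2-y^2}\,(1-x)^2,\nonumber\\
G(y)&=30\,y\int_y^1dx\,\sqrt{x^2-y^2}\,(1-x)^2\le\tfrac52\,y .
\label{FG}
\end{align}
For $\Delta=1\GeV$ one has $F=0.95$ and $G\le0.27$. Since
$2\sqrt r\,|R_\mu L_\mu|\le(1+r)(|R_\mu|^2+\frac14|L_\mu|^2)$, the interference
term cannot reduce $\Gamma_{e\mu}$ by more than 28\%. Notice that
$\Gamma_{ee}$ depends on the same two matrix elements as
$BR(\stau\to e\,\psi_{3/2})=|R_e|^2+|L_e|^2$.

We now turn to the flavour conserving decays, whose total rate we call
$\Gamma_{FC}$. The gravitational decay $\se\to e\,\psi_{3/2}$ has the same
width as the stau \cite{BHRY},
\begin{equation}
\Gamma_{3/2}=\frac{m^5}{48\pi m_{3/2}^2M_P^2}
\left(1-\frac{m_{3/2}^2}{m^2}\right)^4 .
\label{G32}
\end{equation}
The decay $\se\to\stau\,\nu_e\bar\nu_\tau$ proceeds by higgsino exchange. Its
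amplitude has the form of the first term of ${\cal M}_P$, with $CR_i$ replaced
by $y_ey_\tau/(\mu^2-m^2)$, so that
\begin{equation}
\Gamma_{\nu\nu}=\frac{y_e^2y_\tau^2\,\Delta^5}{480\pi^3(\mu^2-m^2)^2}.
\end{equation}
Finally, there are the decays $\se\to\stau\,e\,\tau^*$ with $\tau^*\to X$. We
write their widths as $(1+r)\Gamma_0\kappa_X$. The numbers $\kappa_X$ depend
only on $\Delta$ and on Standard Model parameters, and are derived in
Appendix A. For $\Delta=1\GeV$,
\begin{equation}
\kappa_{e\nu\nu}=2.8\times10^{-17},\qquad
\kappa_{e\nu\nu}+\kappa_{\mu\nu\nu}+\kappa_{\pi\nu}<4\times10^{-16}.
\label{kappas}
\end{equation}

The sleptons of about 150~GeV considered in \cite{HI} have since been excluded,
as LHC searches for long-lived sleptons now extend to about 700~GeV \cite{JL}.
We therefore take as a benchmark
\begin{equation}
m=1\,{\rm TeV},\quad M=1.1\,{\rm TeV},\quad \mu=2\,{\rm TeV},\quad
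\tan\beta=3,\quad\Delta=1\GeV,
\label{bench}
\end{equation}
with $g'^2=0.13$. This gives $\Gamma_0=1.03\times10^{-16}\GeV$ and, for
right-handed mixing,
\begin{equation}
\Gamma_{ee}=3.5\times10^{-16}\,|R_e|^2\GeV=\frac{|R_e|^2}{1.9\,{\rm ns}}.
\label{Geenum}
\end{equation}
We keep the representative stau lifetime of \cite{HI},
$\Gamma_{3/2}^{-1}=100$ hours. The flavour conserving widths are then
$\Gamma_{3/2}=1.8\times10^{-30}\GeV$, $\Gamma_{\nu\nu}=6.7\times10^{-31}\GeV$,
and less than $10^{-31}\GeV$ through the virtual tau. A negative selectron
binds to a nucleus, which can absorb the virtual tau; a rough estimate
(Appendix A) adds $3\times10^{-31}\GeV$. We round the sum up to
\begin{equation}
\Gamma_{FC}=3\times10^{-30}\GeV=(61\,{\rm hours})^{-1}.
\label{GFC}
\end{equation}
The uncertainty of this number does not affect the method. In an experiment
the total selectron width is read off from the time distribution of the hard
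electrons from $\se\to e\,\psi_{3/2}$.

Comparing (\ref{Geenum}) with (\ref{GFC}),
\begin{equation}
\Gamma_{ee}/\Gamma_{FC}\simeq1.2\times10^{14}\,|R_e|^2 ,
\end{equation}
whereas the corresponding ratio for the stau is $|R_e|^2$. This factor is the
origin of the improvement. The smuon has a larger Yukawa coupling and lives
only about 20~s at this point, so we will not make use of it.

\section{Signal, backgrounds and sensitivity}

We adopt the experimental assumptions of \cite{HI}. The stopper is an active
detector that records where and when each slepton comes to rest \cite{HKNN}.
Particle identification is taken to be ideal, and energies are measured with a
Gaussian resolution $\sigma_E/E=10\%/\sqrt{E({\rm GeV})}$. We assume that the
energy of a sub-GeV muon, which can be obtained from its range, is known at
least as well. The samples also follow \cite{HI}: a set of 3000 sleptons of
which $N=1000$ are selectrons, as in hadron collisions, and a set of
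$N=3\times10^4$ selectrons, as in $e^-e^-$ collisions. These sizes are inputs.
At TeV masses they would require a collider beyond the LHC, and so we also give
results for $N=10$.

A signal event is defined by three conditions:
\begin{itemize}
\item It starts from the position of a stopped slepton, at a time $t>t_0$ after
production. Here $t_0$ is the time of flight plus the dead time.
\item It contains two charged leptons, $ee$ or $e\mu$, and no hadrons.
\item The measured sum of the lepton energies exceeds $\Delta$.
\end{itemize}
The true sum equals $\Delta$, so the last condition keeps the upper half of the
line and has efficiency $\epsilon=1/2$.\footnote{We neglect the recoil energy,
which is at most 0.5~MeV, and Coulomb shifts of order 10~MeV for selectrons
bound to nuclei. The energy of each electron is distributed as
$E^2(\Delta-E)^2$, so a threshold at $0.1\Delta$ removes less than 2\% of the
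$ee$ events.} The daughter stau stays in place, and its later decay into a tau
confirms the event.

The irreducible background is fixed by the conservation laws. Without LFV, the
conversion of a selectron into a stau must release one unit of tau number. For
$\Delta<m_\tau$ this can only be carried by a neutrino. If the visible state is
$ee$ or $e\mu$, electron or muon number requires a second neutrino. The
background is therefore $\se\to\stau\,e\,l\,\nu\nu$, and it reaches the line
only when both neutrinos are soft. In Appendix A we show that the rate of such
events passing the energy cut satisfies
\begin{equation}
\Gamma_{\rm bg}\le K\,(1+r)\,\Gamma_0\,
\frac{G_F^2\,\sigma^6}{6\pi^4m_\tau^2},
\label{bg}
\end{equation}
where $\sigma$ is the energy resolution at $E=\Delta$. The factor $K$ equals 1
for $ee$ when $\Delta\le1.27\GeV$, and can be taken as
$(1-\Delta^2/m_\tau^2)^{-2}$ in all other cases. At the benchmark point,
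$\Gamma_{\rm bg}\le1.7\times10^{-35}\GeV$ for $ee$. The expected number of
events, $b=N\Gamma_{\rm bg}/\Gamma_{FC}$, is then at most about 0.2 for $ee$
and 0.4 for $e\mu$ in the larger sample. This is less than the 0.6 background
events found in \cite{HI} for the stau search.

The other backgrounds are reducible, and we can only estimate them. The
conversions with pion emission or nuclear absorption number a few thousand in
the larger sample, and contain a single charged lepton. A probability below
$10^{-4}$ to fake the second lepton makes them small even before the energy
cut. Atmospheric neutrinos give of order $10^2$ events per kton and year. If
the vertex is required to lie in a 10~cm cube of iron around a stopped
selectron, the exposure is $2\times10^{-3}$ kton\,years. This leaves about 0.2
events before any condition on topology or energy. We assume that activity from
the beam and from cosmic muons can be vetoed.

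Let us now derive the sensitivity. Writing
$\Gamma_{FV}=\Gamma_{ee}+\Gamma_{e\mu}$, the populations obey
\begin{equation}
\frac{dN_\se}{dt}=-(\Gamma_{FC}+\Gamma_{FV})N_\se,\qquad
\frac{dN_{\rm pairs}}{dt}=\Gamma_{FV}N_\se .
\end{equation}
For an observation time long compared with the lifetime, each selectron gives a
signal event with probability
\begin{equation}
P=\epsilon\,\frac{\Gamma_{FV}}{\Gamma_{FC}+\Gamma_{FV}}\,
e^{-(\Gamma_{FC}+\Gamma_{FV})t_0}.
\label{prob}
\end{equation}
If no event is seen, all parameters with $(1-P)^N\le0.1$ are excluded at 90\%
CL. Backgrounds only make this statement more conservative. Because $\ln P$ is
concave in $\Gamma_{FV}$, the excluded values form an interval. For
$\Gamma_{FC}t_0\ll1$ its lower end is
\begin{equation}
\frac{\Gamma_{FV}}{\Gamma_{FC}}=\frac{P_{90}}{\epsilon-P_{90}},
\qquad P_{90}\equiv1-10^{-1/N},
\label{lower}
\end{equation}
which is $4.6/N$ for large $N$. Inserting (\ref{Gee}), the bound on the
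selectron content of the NLSP is
\begin{equation}
(1+2r)|R_e|^2+\tfrac14(1+r)|L_e|^2<
\frac{4.6}{N}\;\frac{120\pi^3(M^2-m^2)^2}{g'^4\Delta^5}\;\Gamma_{FC}.
\label{main}
\end{equation}
For $M=1.1\,m$ this gives
\begin{equation}
|R_e|<1.1\times10^{-9}
\left(\frac{3\times10^4}{N}\right)^{1/2}
\left(\frac{61\,{\rm hours}}{\Gamma_{FC}^{-1}}\right)^{1/2}
\left(\frac{1\GeV}{\Delta}\right)^{5/2}
\left(\frac{m}{1\,{\rm TeV}}\right)^{2}.
\label{scaling}
\end{equation}
Whatever the chirality of the mixing, the combination constrained in \cite{HI}
is bounded at the benchmark point by
\begin{align}
|U_{11}|^2+|U_{14}|^2&\lesssim2.4\times10^{-16}&&\text{for }N=1000,\nonumber\\
|U_{11}|^2+|U_{14}|^2&\lesssim8\times10^{-18}&&\text{for }N=3\times10^4.
\label{compare}
\end{align}
The stau decays in the same samples give $8\times10^{-4}$ and $8\times10^{-5}$.
Eqs.~(\ref{main})--(\ref{compare}) are our main result.

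The $e\mu$ events test the smuon content of the NLSP, for which \cite{HI}
quotes no bound because the energy of a hard muon is difficult to measure. From
(\ref{Gemu}), the limit on $|R_\mu|$ is 1.3 times that on $|R_e|$, and the
limit on $(|R_\mu|^2+|L_\mu|^2)^{1/2}$ is at most 3.1 times larger than that on
$|R_e|$. A discovery needs little more mixing than an exclusion. With $b\le0.2$,
six $ee$ events have a probability below $b^6/6!\simeq9\times10^{-8}$, which is
beyond $5\sigma$. Six signal events are expected for $|R_e|\simeq2\times10^{-9}$
in the larger sample.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline
$\Gamma_{FC}^{-1}$ & $N=10$ & $N=1000$ & $N=3\times10^4$\\
\hline
1 ms & $1.1\times10^{-3}$ & $9.3\times10^{-5}$ & $1.7\times10^{-5}$\\
1 min & $4.7\times10^{-6}$ & $3.8\times10^{-7}$ & $6.9\times10^{-8}$\\
$10^3$ s & $1.1\times10^{-6}$ & $9.3\times10^{-8}$ & $1.7\times10^{-8}$\\
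61 hours & $7.7\times10^{-8}$ & $6.3\times10^{-9}$ & $1.1\times10^{-9}$\\
\hline
\end{tabular}
\caption{Reach in $|R_e|$ at 90\% CL from eq.~(\ref{lower}), for the spectrum
(\ref{bench}), $N$ collected selectrons and different selectron lifetimes. The
reach in $(|R_e|^2+|L_e|^2)^{1/2}$ is larger by a factor 2.5.}
\label{tab}
\end{table}

The improvement is not tied to the benchmark. Lowering $\Delta$ to 0.3~GeV
costs a factor 20 in the angle at fixed $\Gamma_{FC}$, and raising $M$ to $2m$
costs a factor 9. Table~\ref{tab} shows the dependence on the lifetime and on
the sample size. Stau lifetimes above a few thousand seconds are compatible
with nucleosynthesis only if the primordial staus are diluted \cite{BBN}, but
the first three rows lie below this value. In every row, ten selectrons probe
smaller angles than $3\times10^4$ staus do.

Since $(m^2_{\widetilde l_R})_{13}\simeq2m\Delta R_e$, the last entry of the
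table corresponds to
$\delta_{RR}=|(m^2_{\widetilde l_R})_{13}|/m^2\simeq2\times10^{-12}$. When the
gravitational decay dominates, (\ref{G32}) turns (\ref{scaling}) into
$|R_e|<7\times10^{-7}\GeV/m_{3/2}$. A Planck suppressed entry
$(m^2_{\widetilde l_R})_{13}=m_{3/2}^2$ would thus be seen for gravitino masses
down to about 0.1~GeV, against 4~GeV in stau decays.

At large mixing the selectrons decay before $t_0$, and the signal disappears.
From (\ref{prob}), the upper end of the interval is
$\Gamma_{FV}t_0\simeq\ln(\epsilon N/2.3)$. For $t_0=1\,\mu$s this is
$|R_e|\simeq0.10$ for $N=1000$ and $0.13$ for $N=3\times10^4$. Above it the
stopper contains only staus, and the search of \cite{HI} applies. The two
ranges overlap as long as $t_0\lesssim10\,\mu$s and $200\,\mu$s respectively,
so no intermediate angle escapes both searches.

To turn a count into an angle one needs $\Delta$ and $\Gamma_0$. Both can be
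found in the same data. The larger sample contains about 60 events
$\se\to\stau\,e\,e\,\nu\nu$ below the line. Their mean visible energy is close
to $\Delta/2$, and their rate is proportional to $\Gamma_0$. For right-handed
mixing,
\begin{equation}
|R_e|^2=\frac{1+r}{1+2r}\;\kappa_{e\nu\nu}(\Delta)\;
\frac{N_{\rm line}}{\epsilon\,N_{\rm continuum}} .
\end{equation}
The first factor lies between $1/2$ and $2/3$, so the angle is determined
almost independently of the bino mass. If on the other hand the soft leptons
could not be identified at all, the measured selectron lifetime would still
bound $\Gamma_{ee}$. This weaker test, which is the analogue of that in
\cite{Kaneko}, gives $|R_e|\lesssim9\times10^{-8}$ at the benchmark point when
$\Delta$ and $M$ are known.

Finally, let us ask whether a better analysis could go further. Consider any
procedure that sets valid 90\% CL limits on $\theta=|R_e|$ from the decays of
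$N_\stau$ staus and $N$ selectrons. Suppose that, when flavour is conserved, it
excludes a given $\theta$ in at least 80\% of experiments. Our $ee$ search does
so for the value (\ref{scaling}), since $e^{-0.2}>0.8$. In Appendix B we show
that, even with a perfect detector,
\begin{equation}
-(N_\stau+N)\ln(1-\theta^2)+N\,\frac{\Gamma_{FV}}{\Gamma_{FC}}\ \ge\ 1.66 .
\label{optimal}
\end{equation}
There are two cases. If only staus are collected, (\ref{optimal}) requires
$\theta^2\gtrsim1.66/N_\stau$, and the reach of \cite{HI} cannot be improved by
more than a factor 1.2. If long-lived selectrons are collected, the second term
dominates. Then (\ref{main}) is within a factor $(4.6/1.66)^{1/2}\simeq1.7$ of
the smallest angle that can be reached.

The first case is the one realized for $\Delta$ well above $m_\tau$. There the
decay $\se\to\stau\,e\,\tau$ is open and prompt, with width
$(1+r)\Gamma_0F(m_\tau/\Delta)$. Hence
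$\Gamma_{ee}/\Gamma_{FC}\le2\theta^2/F(m_\tau/\Delta)$, and the large
enhancement is lost.

\section{Conclusions}

We have studied lepton flavour violation in the decays of stopped selectrons,
for a gravitino LSP and a selectron--stau splitting below the tau mass. The
signal is a delayed $ee$ or $e\mu$ pair whose total energy equals the
splitting. Flavour conserving conversions with the same visible particles must
also emit two neutrinos, and their rate under the line is suppressed by the
sixth power of the energy resolution.

For the benchmark (\ref{bench}) with a stau lifetime of 100 hours, right-handed
mixing angles of $6\times10^{-9}$ ($1\times10^{-9}$) could be probed at 90\% CL
with $10^3$ ($3\times10^4$) selectrons. Stau decays reach $3\times10^{-2}$
($9\times10^{-3}$) in the same samples. The smuon--stau mixing is probed at a
similar level, and the gain remains larger than five orders of magnitude for a
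lifetime of $10^3$~s. No analysis of the same decays can lower the reach in the
selectron--stau angle by more than a factor 1.7. For splittings well above
$m_\tau$ we obtain no improvement, and have shown that stau decays cannot
provide one.

These projections assume ideal particle identification, as does \cite{HI}, but
here it is needed for leptons of a few hundred MeV. We have not simulated a
detector. The reducible backgrounds would have to be evaluated for a concrete
design, for which a fine granularity and a short dead time are the main
requirements.

\appendix

\section{Decays through a virtual tau}

In this appendix we set $R_\tau=1$ and define $w=\Delta^2/m_\tau^2$. Let $q$ be
the momentum of the virtual tau and $s=q^2\le\Delta^2$. The bino vertex creates
a right-handed tau and the weak vertex absorbs a left-handed one. Only the mass
term $m_\tau/(m_\tau^2-s)$ of the propagator therefore contributes.

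Consider first the leptonic decay of the tau. Let $k_2$, $k_3$ and $k_4$ be the
momenta of the charged lepton, of its neutrino and of the tau neutrino. The
trace is that of muon decay, with the parent momentum replaced by $k_1$:
\begin{equation}
\sum|{\cal M}_F|^2=128\,G_F^2C^2M^2\,
\frac{m_\tau^2}{(m_\tau^2-s)^2}\,(k_1\cdot k_3)(k_2\cdot k_4).
\label{five}
\end{equation}
For ${\cal M}_P$ one replaces $M$ by $m$ and $\vec k_1$ by $-\vec k_1$. The two
electrons in the charge flipping channel have opposite helicities, so there is
no exchange interference. The same final state can also arise from
$\se\to\stau\,\nu\bar\nu$ with a virtual photon. This is suppressed relative to
$\Gamma_{\nu\nu}$ by $\alpha^2\Delta^2/m^2$, because the velocity of the charge
changes only by $\Delta/m$, and we neglect it.

If $s$ in the propagator is replaced by a function of the energies alone, the
angular average of the last two factors in (\ref{five}) is $E_1E_2E_3E_4$. For
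massless leptons, (\ref{ps}) then has the weight
$\prod_jE_j^2\,dE_j\,\delta(\Delta-\sum E_j)$, whose integral is
$16\Delta^{11}/11!$. Setting $s=0$ and dividing by $(1+r)\Gamma_0$ gives
\begin{equation}
\kappa_0=\frac{1920\,G_F^2\Delta^6}{11!\,\pi^4m_\tau^2}
=\frac{G_F^2\Delta^6}{20790\,\pi^4m_\tau^2}.
\label{k0}
\end{equation}
With the same weight, the missing energy fraction $u=(E_3+E_4)/\Delta$ has the
distribution $2772\,u^5(1-u)^5$.

To bound the propagator for electrons, note that $q_0=E_2+u\Delta\le\Delta$ and
$|\vec q\,|\ge E_2-u\Delta$. Thus
$s=(q_0-|\vec q\,|)(q_0+|\vec q\,|)\le4u\Delta^2$. Since (\ref{five}) is
positive,
\begin{equation}
\frac{d\Gamma}{du}\le(1+r)\,\Gamma_0\,\kappa_0\;2772\,u^5\,h(u)^2,\qquad
h(u)=\frac{(1-u)^{5/2}}{1-w\min(4u,1)} .
\end{equation}
On $[0,1/4]$, $h$ is a convex function divided by a positive linear one, so its
maximum is at an endpoint. For $u>1/4$ it decreases. Therefore
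\begin{equation}
h(u)^2\le K\equiv\max\left\{1,\ \frac{(3/4)^5}{(1-w)^2}\right\},
\end{equation}
which is 1 for $\Delta\le1.27\GeV$ and never exceeds $(1-w)^{-2}$. For a muon we
use $|\vec k_2|\le E_2$ in the phase space and $s\le\Delta^2$ in the
propagator, which gives the same bound with $K=(1-w)^{-2}$.

An event has true visible energy $(1-u)\Delta$, at which the resolution is no
larger than $\sigma$. It passes the energy cut with probability at most
$Q(u\Delta/\sigma)$, where $Q$ is the upper tail of the unit Gaussian. An
integration by parts gives $\int_0^\infty z^5Q(z)\,dz=5/4$. Hence
\begin{equation}
\Gamma_{\rm bg}\le K(1+r)\,\Gamma_0\,\kappa_0\times2772\times\frac54
\left(\frac{\sigma}{\Delta}\right)^6 ,
\end{equation}
which is (\ref{bg}) because $2772\times\frac54=20790/6$.

For the total widths it is convenient to integrate first over the products $X$
of the tau decay. By Lorentz invariance and chirality, the result is a matrix
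$\rho_X(s)\,\slashed q$ times a chiral projector. A real tau of mass $\sqrt s$
would have the partial width $\Gamma_X(s)=\sqrt s\,\rho_X(s)/2$, which fixes
$\rho_X$. The remaining integral over $\vec q$ and $\vec k_1$ is that of a
three-body decay with a lepton of mass $\sqrt s$. Therefore
\begin{equation}
\kappa_X=\int_0^{\Delta^2}\frac{ds}{\pi\sqrt s}\;
\frac{m_\tau^2\,\Gamma_X(s)}{(m_\tau^2-s)^2}\;F\!\left(\frac{\sqrt s}{\Delta}\right).
\label{spectral}
\end{equation}
Exchanging the order of integration in (\ref{FG}) gives the moments
\begin{equation}
I_n\equiv\int_0^1dz\,z^nF(\sqrt z)=30\,B(n+1,\tfrac32)\,B(2n+5,3),
\end{equation}
where $B$ is the Euler beta function. In particular $I_1=2/63$ and
$I_2=32/3465$. With $\Gamma_{e\nu\nu}(s)=G_F^2s^{5/2}/192\pi^3$,
\begin{equation}
\kappa_{e\nu\nu}=\frac{G_F^2\Delta^6}{192\pi^4m_\tau^2}
\sum_{n\ge0}(n+1)\,w^nI_{n+2}.
\end{equation}
The first term reproduces (\ref{k0}), which checks the two calculations against
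each other. At $\Delta=1\GeV$, $\kappa_0=2.13\times10^{-17}$ and
$\kappa_{e\nu\nu}=(1+0.244+0.053+0.012+\dots)\,\kappa_0=2.8\times10^{-17}$.

The muon mode is smaller. For the pion we have
$\Gamma_{\pi\nu}(s)\le G_F^2f_\pi^2|V_{ud}|^2s^{3/2}/16\pi$ with
$f_\pi=0.13\GeV$, so
\begin{equation}
\kappa_{\pi\nu}\le\frac{G_F^2f_\pi^2|V_{ud}|^2\Delta^4}
{504\,\pi^2m_\tau^2(1-w)^2},
\end{equation}
which is $3.0\times10^{-16}$ at $\Delta=1\GeV$. This establishes
(\ref{kappas}). Heavier hadronic states have little phase space at this
splitting.

A negative selectron bound inside a nucleus can also convert by
$\se^-p\to\stau^+e^-\nu_\tau\,n$ and $\se^-n\to\stau^-e^-\bar\nu_\tau\,p$, in
analogy with the internal conversion of \cite{Jittoh}. For an estimate we take
free nucleons at rest, with density $n_N=0.08\,{\rm fm}^{-3}$ for each species
and no form factors. The neutrino then plays the role of the second lepton in
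(\ref{G0}), with $\Delta$ reduced by the kinetic energy of the nucleon:
\begin{equation}
\kappa_N\sim\frac{2G_F^2(1+3g_A^2)\,n_N}{m_\tau^2}
\int_{p^2<2m_N\Delta}\frac{d^3p}{(2\pi)^3}
\left(1-\frac{p^2}{2m_N\Delta}\right)^5\sim10^{-15}
\end{equation}
at $\Delta=1\GeV$. This estimate enters only the benchmark value (\ref{GFC})
and our discussion of reducible backgrounds.

\section{Limit on the sensitivity of any analysis}

Here we prove (\ref{optimal}) by a standard change of measure argument from the
theory of hypothesis testing. Let the only mixing be $\theta=|R_e|$. Imagine a
perfect detector that records the times, flavours and momenta of all the decay
products of $N_\stau$ staus and $N$ selectrons. Any real data are a possibly
random function of this record, so it is enough to consider this detector. Let
${\cal P}_0$ and ${\cal P}_\theta$ be the distributions of the record without
and with mixing.

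On the records that can occur at $\theta=0$, the mixing has two effects. Each
gravitational decay acquires a factor $1-\theta^2$, while the total
gravitational width is unchanged. Each selectron that lives for a time $t$
acquires a survival factor $e^{-\Gamma_{FV}t}$.\footnote{The flavour conserving
conversion rates also change, by a relative amount of order $\theta^2$. This
effect is absent for a sample of staus. Otherwise it changes $D$ below by an
amount of order $N\theta^2$, which is about $10^{-13}$ at the sensitivity
(\ref{scaling}).} Every slepton ends in exactly one gravitational decay. On
these records, therefore, $d{\cal P}_\theta/d{\cal P}_0=e^{-Z}$ with
\begin{equation}
Z=-(N_\stau+N)\ln(1-\theta^2)+\Gamma_{FV}T\ \ge\ 0,
\end{equation}
where $T$ is the summed lifetime of the selectrons. Its mean under
${\cal P}_0$ is $\langle T\rangle_0=N/\Gamma_{FC}$, so
$D\equiv\langle Z\rangle_0$ is the left-hand side of (\ref{optimal}).

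Let $A$ be the event that the procedure excludes $\theta$, and let
$a={\cal P}_0(A)$. Validity at 90\% CL means ${\cal P}_\theta(A)\le0.1$. We
apply Jensen's inequality to ${\cal P}_0$ conditioned on $A$, and then use
$Z\ge0$:
\begin{equation}
0.1\ \ge\ {\cal P}_\theta(A)\ \ge\ \left\langle e^{-Z}\,1_A\right\rangle_0
\ \ge\ a\,e^{-\langle Z\,1_A\rangle_0/a}\ \ge\ a\,e^{-D/a}.
\end{equation}
Thus $D\ge a\ln(10a)$. For $a\ge0.8$ the right-hand side is at least
$0.8\ln8=1.66$, which is (\ref{optimal}).

Smuons in the sample add a term of the same form as the selectron term, with
their own widths. At the benchmark point it is smaller by a factor of about
$10^{-4}$, the ratio of the two lifetimes.

\end{document}
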